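\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Elliptic zeta values and Jacobi symbols]{Elliptic zeta values, Jacobi symbols and three-term relations of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the modular three-term relation of the elliptic zeta values as an equation for three unknown periodic holomorphic functions, in any complex weight and without growth conditions. Solutions other than sums of functions of one variable exist exactly when the weight is an integer or $3/2$. In integral weight they are all twisted elliptic zeta values. For period one and odd weight $k\geq5$, the relation of Felder and Varchenko characterizes their function up to a factor. In weight $3/2$ we construct solutions from Jacobi symbols.
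\end{abstract}
\maketitle

\section{Introduction}
Write $e(z)=e^{2\pi iz}$ and denote the upper half-plane by $H$. Felder and Varchenko \cite{FV} attached to each integer $k\geq1$ the elliptic zeta value
\[
Z_k(\tau,\sigma)=-\frac{(2\pi i)^k}{(k-1)!}\sum_{j=1}^\infty j^{k-1}
\frac{e(j\tau)-(-1)^ke(j\sigma)}{(1-e(j\tau))(1-e(j\sigma))},\qquad \tau,\sigma\in H.
\]
For $k\geq4$ their main theorem says that $Z_k$ degenerates to $\zeta(k)$ and satisfies two relations. One is $Z(\tau,\sigma)=Z(\tau,\tau+\sigma)+Z(\tau+\sigma,\sigma)$. The other is
\begin{equation}\label{e-FV}
Z(\tau,\sigma)=\tau^{-k}Z\left(-\frac1\tau,\frac\sigma\tau\right)
+(-\sigma)^{-k}Z\left(-\frac\tau\sigma,-\frac1\sigma\right)
\end{equation}
on $\Omega=\{0<\arg\tau<\arg\sigma<\pi\}$. For even $k$ they also have a converse: an antisymmetric power series in $e(\tau),e(\sigma)$ obeying both relations is a difference of modular forms.

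Many further identities of this type are known. They hold for multiple elliptic gamma functions \cite{N}, for gamma functions attached to cones \cite{FHRZ,Mo}, and for Lambert series related to Barnes zeta functions \cite{KMT}. These results supply solutions. We ask whether there are any others, and we ask this for the more general equation
\begin{equation}\label{e-T}
F_0(\tau,\sigma)+\tau^{-k}F_1\left(\frac\sigma\tau,-\frac1\tau\right)
+\sigma^{-k}F_2\left(-\frac1\sigma,-\frac\tau\sigma\right)=0,\qquad(\tau,\sigma)\in\Omega.
\end{equation}
Here $k\in\C$, powers have their principal values, and the $F_j$ are only assumed holomorphic and periodic with some integer period.

The natural guess is that, up to functions of one variable, all solutions are twisted elliptic zeta values of integral weight. We prove this for every $k\neq3/2$ and disprove it for $k=3/2$. The counterexamples are the series
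\begin{equation}\label{e-Theta}
\Theta_\phi(\tau,\sigma)=\sum_{a,b,d}\phi(a,b)\leg2{ab}\leg ab\,d\;
e\left(\frac{d^2(a\tau+b\sigma)}8\right),
\end{equation}
where $a,b,d$ run over the positive odd integers, $\leg ab$ is the Jacobi symbol, and $\phi$ depends on $a,b$ modulo $4$. For instance, let $\phi$ be $\sqrt3$ at $(1,1)$, $-i$ at $(3,3)$, and $1$ elsewhere. Then, with $\omega=e(7/12)$,
\begin{equation}\label{e-ex}
\Theta_\phi(\tau,\sigma)+\omega\tau^{-3/2}\Theta_\phi\left(\frac\sigma\tau,-\frac1\tau\right)
+\omega^2\sigma^{-3/2}\Theta_\phi\left(-\frac1\sigma,-\frac\tau\sigma\right)=0.
\end{equation}
Weight $3/2$ is the only weight in which we do not list all solutions modulo functions of one variable. Precise statements are in Section \ref{s-3}.

\section{Sums of functions of one variable}
Call a holomorphic function on $H\times H$ {\em split} if it has the form $g(\tau)+h(\sigma)$, and write $F\equiv F'$ if $F-F'$ is split. A {\em solution} of weight $k$ and period $N\in\Z_{>0}$ is a triple of holomorphic functions on $H\times H$, of period $N$ in each variable, satisfying \eqref{e-T}. For a {\em weak solution} we keep \eqref{e-T} but only ask that each $F_j$ be congruent to a function of period $N$. A triple is split if its members are.

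In homogeneous coordinates $(x_0:x_1:x_2)=(1:\tau:\sigma)$, put
\[
x_{j+3}=e^{\pi i}x_j,\qquad F_{j+3}=e^{\pi ik}F_j,\qquad
f_j=x_j^{-k}F_j(x_{j+1}/x_j,x_{j+2}/x_j).
\]
Then $f_{j+3}=f_j$, and \eqref{e-T} says that $f_0+f_1+f_2=0$ for $\arg x_0<\arg x_1<\arg x_2<\arg x_3$. Hence solutions and weak solutions are preserved by the shift $F_j\mapsto F_{j+1}$, by $F_j(\tau,\sigma)\mapsto\overline{F_{-j}(-\bar\sigma,-\bar\tau)}$, which conjugates $k$, and by rescaling the $x_j$ by positive rational numbers, which may change $N$. The operator
\[
D=\partial^3/\partial x_0\partial x_1\partial x_2
\]
kills $f_j$ if $F_j$ is split.

\begin{proposition}\label{p-split}\
\begin{enumerate}
\item[(i)] Let $k\in\Z$. If $F_0,F_1,F_2$ have period $N\geq2$ and $D(f_0+f_1+f_2)=0$, then $(F_j)$ is congruent to a solution.
\item[(ii)] The split functions of period $1$ satisfying \eqref{e-FV} vanish unless $k\in2\Z$. In that case they are the differences $G(\tau)-G(\sigma)$, where $G$ is holomorphic on $H$ and transforms with weight $k$ under $\SL(2,\Z)$.
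\end{enumerate}
\end{proposition}

\begin{proof}
Write $(g|S)(\tau)=\tau^{-k}g(-1/\tau)$ and $\partial_j=\partial/\partial x_j$.

(i) Let $\Sigma=f_0+f_1+f_2$. When two of the $x_j$ are fixed, the third ranges over a sector. So $\partial_1\partial_2\Sigma$ is a homogeneous function of $x_1,x_2$. Solving a linear differential equation on $H$, we find $\psi_0(x_1,x_2)$ of degree $-k$ with $\partial_1\partial_2(\Sigma-\psi_0)=0$. Treating $\partial_2(\Sigma-\psi_0)$ in the same way, we write $\Sigma$ as a sum of three terms $x_j^{-k}\psi(x_{j+1}/x_j)$ with $\psi$ holomorphic on $H$. Such a term can be absorbed in $f_j+f_{j+1}$ if $\psi=g+h|S$ with $g,h$ of period $N$.

The matrix $A=\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ and its transpose $B$ freely generate a discrete group acting freely on $H$. The quotient is an open Riemann surface, on which line bundles have no first cohomology. Thus the cocycle $A\mapsto0$, $B\mapsto\psi|_kB-\psi$ is the coboundary of a holomorphic $g$. Then $g$ is $A$-invariant and $\psi-g$ is $B$-invariant, as required.

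(ii) Let $Z=g(\tau)+h(\sigma)$ and $\eta=e^{\pi ik}$. The relation reads
\[
(g-g|S)(\tau)+(h-\eta h|S)(\sigma)=\tau^{-k}p(\sigma/\tau),\qquad p=h+\eta g|S.
\]
It holds for the differences in the statement. Conversely, as in \cite{FV}, the mixed derivative gives $zp''+(k+1)p'=0$.

If $k\neq0$, then $p=\alpha z^{-k}+\beta$, and $G=g+\beta$ obeys $G|S=G-\kappa$ for a constant $\kappa$. Applying $S$ again gives $\eta^{-1}G=G-\kappa(1+\tau^{-k})$. Periodicity forces $\kappa=0$, so $G=0$ unless $\eta=1$. It also forces $h=p-\eta g|S$ to equal $\beta-\eta G$, which proves the claim.

If $k=0$, then $p=\alpha\log z+\beta$ and $g-g|S=\kappa-\alpha\log\tau$. This vanishes at $i$ and $e^{\pi i/3}$, so $\alpha=\kappa=0$. Then $\beta=h-h|S$ vanishes at $i$, and $h=-g$.
\end{proof}

\section{The solutions}\label{s-3}
Let $\cK$ be the span of the functions $\cot\pi(\alpha z+\beta)$ with $\alpha\in\Q_{>0}$, $\beta\in\Q$. For $K_0,K_1,K_2\in\cK$ put $K(x)=K_0(x_0)K_1(x_1)K_2(x_2)$, $K_{j+3}(z)=K_j(-z)$, $K_j^\circ=K_j-K_j(i\infty)$, and
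\[
L_j[K](\tau,\sigma)=\sum_{t>0}t^{k-1}\,(\res_tK_j)\,K_{j+1}^\circ(t\tau)\,K_{j+2}^\circ(t\sigma).
\]
For $k\in\Z$ define the {\em twisted elliptic zeta values} and their {\em anomaly} by
\[
\cZ_j[K]=L_j[K]+(-1)^kL_{j+3}[K],\qquad a_k[K](x)=\res_{t=0}t^{k-1}K(tx).
\]
These definitions extend linearly to $K\in\cK^{\otimes3}$. If $K_0=K_1=K_2=\cot\pi z$ and $k>0$ is odd, then $\cZ_0[K]=2L_0[K]$ is congruent to a nonzero multiple of $Z_k$.

On the four-dimensional space of functions $\phi$ in \eqref{e-Theta}, define operators
\begin{gather*}
P\phi(m,n)=(-1)^{\frac{n-1}2}\phi(-m,n),\qquad
T\phi(m,n)=(-1)^{\frac{m-1}2\frac{n-1}2}\phi(n,m),\\
\Phi=\frac{1+i}2+\frac{1-i}2P,\qquad R=-(T\Phi)^2.
\end{gather*}

\begin{thm}\label{t-1} Let $k\in\C$.
\begin{enumerate}
\item[(i)] There is a non-split solution of weight $k$ if and only if $k\in\Z$ or $k=3/2$.
\item[(ii)] Let $k\in\Z$. Modulo split functions, the solutions are exactly the triples $(\cZ_0[K],\cZ_1[K],\cZ_2[K])$ with $K\in\cK^{\otimes3}$ and $Da_k[K]=0$.
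\item[(iii)] For every $\phi$, the triple $(\Theta_\phi,\Theta_{R\phi},\Theta_{R^2\phi})$ is a solution of weight $3/2$ and period $8$.
\end{enumerate}
\end{thm}

The condition in (ii) says that no monomial of the Laurent polynomial $a_k[K]$ involves all three variables. It is automatic for $k=2$ and $k\geq4$. The function $\phi$ in \eqref{e-ex} satisfies $R\phi=\omega\phi$, so \eqref{e-ex} is a case of (iii).

For the original equation we can also account for the split terms.

\begin{thm}\label{t-2} Let $k\in\C$. The holomorphic functions on $H\times H$ of period $1$ satisfying \eqref{e-FV} are the multiples of $Z_k$ if $k\geq5$ is an odd integer, and the differences in Proposition \ref{p-split}(ii) if $k$ is an even integer. For all other $k$ there is only the zero function.
\end{thm}

Thus \eqref{e-FV} and periodicity imply the other three-term relation and the symmetry in $\tau,\sigma$. Also, no nonzero periodic function satisfies \eqref{e-FV} in the weights $1$ and $3$, where \cite{FV} found correction terms.

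Theorem \ref{t-2} is proved in Section \ref{s-4}. Parts (i) and (ii) of Theorem \ref{t-1} are proved in Sections \ref{s-5} and \ref{s-6}, and part (iii), independently of these, in Section \ref{s-7}.
\medskip

\noindent{\bf Remark on the weight $3/2$.}
The coefficients of $\Theta_\phi$ are those of a quadratic double Dirichlet series of type $A_2$. Such series go back to Siegel; see \cite{CG}. Their known functional equations rest on the same reciprocity law and Gauss sums that we use for (iii). The weight $3/2$ is also that of half-forms on $\mathbb P^2(\C)\setminus\mathbb P^2(\R)$, whose first cohomology carries a small representation of the double cover of $\SL(3,\R)$ \cite{RS}. An analogy between that representation and Jacobi's theta function is drawn in \cite[\S6.15]{F}. One expects $\Theta_\phi$ to correspond to the theta functions of Kazhdan and Patterson \cite{KP}. We neither use nor prove this.

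\section{Fourier coefficients and residues}\label{s-4}
Consider a tube $\R^2+iC$ over an open convex cone $C\not\ni0$. Call a holomorphic function $f$ {\em tempered} if $f(t\tau,t\sigma)=O(t^A)$ for some $A$ as $t\to+\infty$, locally uniformly on the part of the tube where $\im(\sigma\bar\tau)>0$. Derivatives of tempered functions are tempered. We shall use the following fact twice.

\smallskip
$(*)$ {\em If $f$ is holomorphic and periodic on the whole tube and is tempered, then its frequencies lie in the closed dual cone of $C$.}
\smallskip

Indeed, for $y\in C$ and large $t$ the bound holds on a full period square with imaginary part $ty$. So the Fourier coefficient at $\delta$ is $O(t^Ae^{2\pi t\,\delta\cdot y})$.

Given a weak solution, write $F_0=F+g(\tau)+h(\sigma)$ with
\[
F=\sum_{m,n\neq0}c(m,n)e(m\tau+n\sigma)=\sum_{n\neq0}E_n(\tau)e(n\sigma),\qquad m,n\in\tfrac1N\Z.
\]
We call $c=c_0$, extended by zero to $\Q^2$, the {\em array} of $F_0$, and denote that of $F_j$ by $c_j$. Put $\sigma'=\sigma+N\tau$ and $\Delta f=f(\tau,\sigma')-f(\tau,\sigma)$.

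\begin{lemma}\label{l-1}\
\begin{enumerate}
\item[(i)] $\Delta F$ extends holomorphically to the tube $\{\sigma,\sigma'\in H\}$.
\item[(ii)] At $x_0=1$, the function $f_1$ is tempered on $\{\tau\in H\}$ up to a function of $\tau$, and $f_2$ is tempered on $\{\sigma\in H\}$ up to a function of $\sigma$.
\item[(iii)] $c(m,n)=0$ unless $m,n>0$. For $m,n>0$,
\[
c(m+Nn,n)=c(m,n)=c(m,n+Nm).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Omega$ we have
\begin{equation}\label{e-Delta}
\Delta F=h(\sigma)-h(\sigma')-\tau^{-k}p(\sigma/\tau)-\Delta f_2,
\end{equation}
where $p$ is holomorphic on $H$ and comes from the split part of $F_1$. The right side continues to $\Omega'=\{0<\arg\sigma'<\arg\sigma<\pi\}$. The translation $\tau\mapsto\tau+N$ maps $\Omega'$ into itself and preserves the continuation. Its iterates move any point of the tube into $\Omega'$. This gives the extension.

(ii) By (i), $\Delta F=\sum d_n(\tau)e(n\sigma)$ with $d_n$ entire and normal convergence on the tube, and
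\begin{equation}\label{e-En}
E_n(\tau)=\frac{d_n(\tau)}{e(Nn\tau)-1},\qquad |e(Nn\tau)-1|\geq1-e^{-2\pi|\im\tau|}.
\end{equation}
Hence $F=O(1/\im\tau)$ for bounded $\tau\in H$ and $\sigma$ in a compact subset of $H$. By symmetry the corresponding bound holds for each $F_j$ and either variable. This implies (ii).

(iii) Use $\sigma,\sigma'$ as coordinates. By \eqref{e-Delta} and (ii), $\partial_\sigma\partial_{\sigma'}\Delta F$ is tempered. The coefficient of $\Delta F$ at the frequency $m\tau+n\sigma=(n-m/N)\sigma+(m/N)\sigma'$ is $c(m-Nn,n)-c(m,n)$. By $(*)$ it vanishes whenever $m(m-Nn)>0$. So $c(\cdot,n)$ has period $N|n|$ on each of the half-lines $m>0$ and $m<0$. Convergence forces $c(m,n)\to0$ as $m\to-\infty$, so $c(m,n)=0$ for $m<0$. The rest follows by symmetry.
\end{proof}

Let $\cA$ be the space of functions on $\Q_{>0}$ whose support has bounded denominators. Let $\cS\subset\cA$ consist of the periodic ones, which we extend periodically to $\Q$ when needed. For $B\in\cS$ of period $M$, the series $\sum_{m>0}B(m)e(mz)$ continues meromorphically to $\C$. The functions so obtained are exactly the $K^\circ$ with $K\in\cK$. Let $\hat B(t)$ be $-2\pi i$ times the residue at $t$. It vanishes unless $Mt\in\Z$, and then
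\[
\hat B(t)=\frac1M\sum_{0<m\leq M}B(m)e(mt).
\]
By Fourier inversion, $B\mapsto\hat B$ is a bijection of $\cS$. For an array with rows $c(\cdot,n)\in\cS$ put
\[
c^\vee(l,n)=n^{2-k}\,\widehat{c(\cdot,n)}(l/n),\qquad l\in\Q,\ n\in\Q_{>0}.
\]
The array is determined by the values of $c^\vee$ for $l>0$, and also by those for $l<0$.

By \eqref{e-En} and dominated convergence, as $\tau\to\tau_0\in\Q$ non-tangentially,
\begin{equation}\label{e-res}
-2\pi i(\tau-\tau_0)F(\tau,\sigma)\longrightarrow\sum_{n>0}n^{k-2}c^\vee(n\tau_0,n)e(n\sigma),
\end{equation}
locally uniformly in $\sigma\in H$. Suppose that $\gamma\in\SL(2,\Z)$ has automorphy factor $j=j(\gamma,\tau)$ positive at $\tau_0$. Substitution shows that \eqref{e-res} holds for $j^{-k}F(\gamma\tau,\sigma/j)$ with $c^\vee\circ\gamma$ in place of $c^\vee$, where $\gamma$ acts on columns $(l,n)$.

Apply this with $\gamma\tau=-1/\tau$ and $\tau_0>0$ to the $\sigma$-derivative of \eqref{e-T}. Functions of $\tau$ drop out, while $f_2$ and the other split terms are holomorphic near $\tau=\tau_0$. With $c^t(m,n)=c(n,m)$ we obtain
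\begin{equation}\label{e-link}
c_0^\vee(l,n)=-(c_1^t)^\vee(-n,l),\qquad l,n>0.
\end{equation}
We say that the pair $(c_0,c_1)$ is {\em linked}. Each member of a linked pair determines the other. By the shift symmetry all pairs $(c_j,c_{j+1})$ are linked. In particular a solution is split if $c_0=0$.

For $A,C\in\cA$ and $B\in\cS$ define the array
\[
[A,B,C](m,n)=\sum_{t>0}t^{k-1}A(t)B(m/t)C(n/t).
\]
For fixed $n$ only finitely many $t$ contribute. Putting $u=n/t$, we find
\begin{equation}\label{e-ABC}
[A,B,C]^\vee(l,n)=\sum_{u>0}u^{2-k}C(u)\hat B(l/u)A(n/u).
\end{equation}

The second part of the next lemma is the classical residue argument; compare \cite{KMT}.

\begin{lemma}\label{l-2} Let $K\in\cK^{\otimes3}$.
\begin{enumerate}
\item[(i)] If a solution has $F_0\equiv L_0[K]$, then $F_j\equiv L_j[K]$ for all $j\geq0$.
\item[(ii)] If $k\in\Z$ and $F_j=\cZ_j[K]$, then $D(f_0+f_1+f_2+a_k[K])=0$.
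\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that the arrays of $L_0[K]$ and $L_1[K]$ are linked when $K$ is a product. Write $K_j^\circ=\sum_{m>0}B_j(m)e(mz)$. Up to a common factor these arrays are $[\hat B_0,B_1,B_2]$ and the transpose of $[\hat B_1,B_3,B_2]$. Since $\hat B_3(-t)=-\hat B_0(t)$, formula \eqref{e-ABC} gives \eqref{e-link}.

(ii) Again let $K$ be a product. The function $D(t^{k-1}K(tx))=t^{k+2}\prod K_j'(tx_j)$ is exponentially small on large circles in the $t$-plane that keep a fixed distance from its poles. So its residues sum to zero. The origin contributes $Da_k[K]$. For $j=0,1,2$, the poles with $tx_j>0$ and with $tx_j<0$ contribute the two terms of $Df_j$. Here we use that replacing a factor $K_i$ by $K_i^\circ$ changes a residue by a function killed by $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
A function $Z$ as in the theorem gives a solution with $F_0=Z$ and $N=1$. By Lemma \ref{l-1}(iii), $c(m,n)$ depends only on $\gcd(m,n)$. So $c=[A,1_\Z,1_\Z]$ for some $A$ supported on the integers. By \eqref{e-ABC}, $A(n)=c^\vee(1,n)$, which has period $1$ by \eqref{e-link}. Therefore $Z\equiv\alpha L_0[K]$ with $K=\prod\cot\pi x_j$.

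Suppose $\alpha\neq0$. Since $L_3[K]=-L_0[K]$, Lemma \ref{l-2}(i) gives $e^{\pi ik}=-1$. Thus $k$ is odd, and Lemma \ref{l-2}(ii) gives $Da_k[K]=0$. For odd $k\leq3$ this is false, because $x_0^{-1}x_1^{-1}x_2^{2-k}$ occurs in $a_k[K]$. Hence $k\geq5$, and subtracting a multiple of $Z_k$ reduces us to $\alpha=0$. That case is Proposition \ref{p-split}(ii).
\end{proof}

\section{Congruence invariance}\label{s-5}
For $N\geq3$ the two substitutions in Lemma \ref{l-1}(iii) generate a subgroup of infinite index in $\SL(2,\Z)$. To get more invariance we pass to rank three, where the following holds by \cite{T} together with \cite{BLS,Me}.

\smallskip
$(**)$ {\em The elementary matrices with off-diagonal entry $N$ generate a subgroup of $\SL(3,\Z)$ that contains every element congruent to $1$ modulo $N^2$.}

\begin{proposition}\label{p-cong} Let $(F_j)$ be a non-split solution of weight $k$ and period $N$. Then $2k\in\Z$. If $\delta,\delta'\in\Z_{>0}^2$ are primitive and congruent modulo $N^2$, there are signs $\epsilon,\epsilon'$, depending only on $N,\delta,\delta'$, such that
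\[
c(t\delta')=\epsilon^{2k}c(t\delta),\qquad
c^\vee(t\delta')=\epsilon'^{\,2k}c^\vee(t\delta),\qquad t\in\Q_{>0}.
\]
\end{proposition}

We use the covering of \cite{FHRZ}. Let $X$ be the set of $x\in\C^3$ with $\operatorname{Re}x\times\im x\neq0$, and let $Y=X/\C^\times=\mathbb P^2(\C)\setminus\mathbb P^2(\R)$. The direction of the cross product fibers $Y$ over $S^2$, with half-planes as fibers. For $v\in\R^3\setminus0$ let $U_v$ be the preimage of the open hemisphere centered at $v$, and let $\partial_v$ be the derivative along $v$. Then $gU_v=U_{gv}$ for $g\in\SL(3,\R)$. For
\[
v_0=(1,0,0),\qquad v_1=(0,-1,0),\qquad v_2=(0,0,1)
\]
the sets $U_{v_j}$ are given by $x_2/x_1\in H$, $\sigma\in H$ and $\tau\in H$. The six vectors $\pm v_j$ are the vertices of an octahedron, whose edges and faces we identify with the intersections of the corresponding sets. Thus $f_j$ lives on the edge $(v_{j+1},v_{j+2})$, with indices modulo $3$, and \eqref{e-T} holds on the face $(v_0,v_1,v_2)$.

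An {\em edge function} on $U_u\cap U_v$ is a function $x_l^{-k}G(\pm x_i/x_l,\pm x_j/x_l)$. Here $x_l$ is the coordinate vanishing on $u$ and $v$, the signs put both arguments in $H$, and $G$ is congruent to a function of period $N$. Three edge functions with sum zero on a face form a weak solution, after a signed permutation of coordinates and possibly complex conjugation.

For $k\notin\Z$ we must say how branches are matched. For each vertex choose a universal cover of the preimage of $U_v$ in $X$. For each edge choose an identification of the two covers above it. Around a face these compose to a deck transformation $\nu\in\Z$, which multiplies functions of degree $-k$ by $e(-k\nu)$. The integers $\nu$ form the Euler cocycle of $X\to Y$. This bundle is homotopy equivalent to $\mathrm{SO}(3)\to S^2$. So we may arrange that $\nu=\pm2$ on the face $(-v_0,-v_1,-v_2)$ and $\nu=0$ on the other seven.

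For a vertex $u$, let $\Gamma_u$ be the group of maps $x\mapsto x+\ell(x)u$, where the linear form $\ell$ has coefficients in $N\Z$ and $\ell(u)=0$. By its generators we mean its four elementary matrices with entry $\pm N$. We write $gf=f\circ g^{-1}$, continuing branches along the segment from $1$ to $g$.

\begin{proof}[Proof of Proposition \ref{p-cong}]
{\em Step 1: reflection.} Call edge functions $f$ on $U_u\cap U_v$ and $f'$ on $U_{-u}\cap U_v$ {\em reflections in $u$} of each other if, for each generator $g$ of $\Gamma_u$, the functions $gf-f$ and $gf'-f'$ are restrictions of one holomorphic function on $U_v\cap U_{gv}$. A doubly periodic holomorphic function on a sector or half-plane is constant. Hence a reflection is unique up to adding a function on $U_{-u}$ killed by $\partial_u$. In particular reflections of split functions are split.

A member of a weak solution has reflections. By symmetry it suffices to treat $f=f_0$, $u=v_2$. Put
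\[
f'=h(\sigma)+\sum_{n>0}E_n(\tau)e(n\sigma)
=h(\sigma)+\sum_{n>0}\frac{d_n(\tau)e(n(\sigma-N\tau))}{1-e(-Nn\tau)}
\]
for $\im\tau<0<\im\sigma$. By Lemma \ref{l-1}(i) this converges, and $\Delta f'$ continues $\Delta f_0$.

Now suppose that $f_{uv}+f_{vw}+f_{wu}=0$ on a face, and let $f'_{uv},f'_{wu}$ be any reflections in $u$. Then
\begin{equation}\label{e-refl}
\partial_u(f'_{uv}+f_{vw}+f'_{wu})=0\quad\text{on the face }(-u,v,w),
\end{equation}
where branches are matched along the edge $(v,w)$. To see this, call the sum $\Sigma$. For a generator $g$ of $\Gamma_u$, the function $g\Sigma-\Sigma$ continues to the connected set $U_v\cap U_{gv}\cap U_w\cap U_{gw}$. It vanishes on the nonempty part of this set lying in $U_u$. So $\Sigma$ is doubly periodic in the direction $u$, and \eqref{e-refl} follows. By changing $f'_{uv}$ we can make $\Sigma=0$.

\smallskip
{\em Step 2: the octahedron.} Let $\{u,v,w\}=\{v_0,v_1,v_2\}$. Start from $f_{v_{j+1}v_{j+2}}=f_j$, with the convention $f_{vu}=-f_{uv}$. Reflection in each of the three vertices gives six functions $f_{-u,v}$, and relations on the three faces $(-u,v,w)$.

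Reflect the relation on $(-u,v,w)$ in $v$, using the function $f_{-v,w}$ already chosen. We get a reflection $f_{-u,-v}$ of $f_{-u,v}$ for which the relation on $(-u,-v,w)$ holds. This relation determines $f_{-u,-v}$. Interchanging $u$ and $v$ therefore shows that $f_{-u,-v}$ is also a reflection of $f_{u,-v}$. We now have functions on all twelve edges, compatible with all reflections, and relations on seven faces.

On the last face \eqref{e-refl} applies in three ways. The three sums use different matchings of branches. Up to a common factor, any two differ by multiplying one term by $e(\pm2k)$, and each of the three terms arises in this way.

If $2k\notin\Z$, it follows that $D$ kills the three edge functions of this face. An edge function killed by $D$ is split. Indeed, for $f_0$ this condition says that the periodic function $\partial_\tau\partial_\sigma F$ is killed by $k+2+\tau\partial_\tau+\sigma\partial_\sigma$. Translating by periods shows that it is constant, hence zero. Reflecting back, we find that the solution is split, a contradiction.

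So $2k\in\Z$. The three sums agree, and the sum on the last face is constant.

\smallskip
{\em Step 3: the group action.} Let $\mathcal O_k$ be the sheaf on $Y$ of holomorphic functions of degree $-k$ on the universal double cover of $X$. Let $\mathcal P$ be the space of homogeneous polynomials of degree $-k$, which is zero unless $k\in\Z_{\leq0}$. Then $H^0(Y,\mathcal O_k)=\mathcal P$. For $k\in\Z$ this holds because holomorphic functions on $\C^2\setminus\R^2$ are entire, by Bochner's tube theorem. For $k\notin\Z$, the square of a nonzero section would be a polynomial of odd degree all of whose zeros have even multiplicity, which is impossible. As $Y$ is simply connected, $\mathcal E=\mathcal O_k/\mathcal P$ has no nonzero global section.

By Step 2, the $f_{uv}$ form a \v Cech cocycle with values in $\mathcal E$. They define an $\mathcal E$-torsor with sections $s_v$ over $U_v$ such that $s_u-s_v=f_{uv}$. Lift the groups $\Gamma_u$ along segments to the double cover of $\SL(3,\R)$, and let $\Gamma$ be the group they generate. It acts on $\mathcal E$.

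Let a generator $g$ of $\Gamma_u$ act on the torsor over $U_u\cup U_{-u}$ by $gs_{\pm u}=s_{\pm u}$. For a vertex $v\neq\pm u$ we then have $gs_v-s_v=gf_{v,\pm u}-f_{v,\pm u}$, which extends to $U_v\cap U_{gv}$. These sets cover the rest of $Y$, so $g$ acts on the whole torsor. The torsor has no nontrivial automorphism, since $H^0(Y,\mathcal E)=0$. Hence these maps define an action of $\Gamma$. Write $s_j=s_{v_j}$, so that $f_j=s_{j+1}-s_{j+2}$.

Choose $\gamma\in\SL(2,\Z)$, congruent to $1$ modulo $N^2$, with $\gamma\delta=\delta'$. In the next two steps we choose $g\in\Gamma$ by means of $(**)$, independently of $k$ and of the solution.

\smallskip
{\em Step 4: the array $c^\vee$.} Take $g$ so that $g^{-1}$ sends $(1,\tau,\sigma)$ to $(j,j\cdot\gamma\tau,\sigma)$, where $j=j(\gamma,\tau)$. Then $j>0$ at $\tau_0=\delta_1/\delta_2$, and for $\tau$ near $\tau_0$,
\[
\epsilon'^{\,2k}j^{-k}F_0(\gamma\tau,\sigma/j)-F_0(\tau,\sigma)=(gs_1-s_1)-(gs_2-s_2)
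\]
modulo $\mathcal P$. The sign $\epsilon'$ records the sheet of the double cover. The first term on the right is holomorphic near $(\tau_0,\sigma)$ for $\sigma\in H$. Since $g$ normalizes $\Gamma_{v_2}$, the second term is entire in $\sigma$ and doubly periodic modulo $\mathcal P$. So a power of $\partial_\sigma$ kills it. Apply this power and use \eqref{e-res}. The result is the assertion about $c^\vee$.

\smallskip
{\em Step 5: the array $c$.} Regard frequencies as linear forms in $\tau,\sigma$. Take $g$ fixing $x_0$ and $v_0$ and acting on these forms by $\gamma$. Let $\partial$ be a power of $\partial_{v_1}\partial_{v_2}\partial_{gv_1}\partial_{gv_2}$ high enough to kill $\mathcal P$. We claim that $\partial(s_2-gs_2)$ is periodic and tempered on its tube $\{\tau,g\tau\in H\}$.

The translation $\sigma\mapsto\sigma+N$ fixes $s_2$. The translation $\tau\mapsto\tau+N$ fixes $s_1$, so it changes $s_2=s_1-f_0$ at most by a function of $\tau$. Since $g$ normalizes the group of these translations, they change $gs_2$ at most by functions of $g\tau$. This proves periodicity. Next,
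\[
s_2-gs_2=f_1-gf_1+(s_0-gs_0).
\]
The last term is tempered because it is holomorphic on $U_{v_0}$, which contains the points $(0:\tau:\sigma)$ with $\sigma/\tau\in H$. Lemma \ref{l-1}(ii) handles the other two terms, and the claim follows.

By $(*)$, the frequencies of $\partial(s_2-gs_2)$ lie in the cone spanned by $\tau,g\tau$. In the same way, those of $\partial(s_1-gs_1)$ lie in the cone spanned by $\sigma,g\sigma$. Now $\delta'$ is a positive combination of $\tau,\sigma$ and also of $g\tau,g\sigma$. As $\det\gamma=1$, the forms $\tau,g\tau$ lie strictly on one side of $\R\delta'$, and $\sigma,g\sigma$ on the other. So the frequency $t\delta'$ occurs in neither function, and $\partial$ does not kill it.

For $j=1,2$, let $s_j'$ be whichever of $s_j,gs_j$ has its linear form nearer in angle to $\delta'$. The tube of $s_1'-s_2'$ contains those of $f_0=s_1-s_2$ and of $gf_0$. By the last paragraph, the coefficient of $\partial(s_1'-s_2')$ at $t\delta'$ equals that of $\partial f_0$, and also that of $\partial gf_0$. Therefore $c(t\delta')=\epsilon^{2k}c(t\delta)$, where $\epsilon$ again records the sheet.
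\end{proof}

\section{The classification}\label{s-6}
\begin{proof}[Proof of Theorem \ref{t-1}(ii)]
The listed triples are congruent to solutions by Lemma \ref{l-2}(ii) and Proposition \ref{p-split}(i).

Conversely, take a solution with $k\in\Z$. By Proposition \ref{p-cong}, for primitive $\delta\in\Z_{>0}^2$ the values $c(t\delta)$ and $c^\vee(t\delta)$ depend only on $t$ and on $\delta$ modulo $N^2$. Write the indicator of primitivity as $\sum_{d\mid\delta}\mu(d)$ and sort $d$ into classes modulo $N^2$. This shows that both $c$ and $c^\vee$ are, on $\Q_{>0}^2$, finite sums of functions
\[
\sum_{t>0}A(t)B(m/t)C(n/t),\qquad A\in\cA,\quad B,C\in\cS.
\]
Thus $c$ lies in the span of $[\cA,\cS,\cS]$. By \eqref{e-ABC} it also lies in the span of $[\cS,\cS,\cA]$.

The functions $m\mapsto\chi(m/\rho)$, with $\chi$ a primitive Dirichlet character extended by zero and $\rho\in\Q_{>0}$, form a basis of $\cS$; compare \cite{SW}. They span by orthogonality of characters and M\"obius inversion. For independence, take the least $\rho$ in a relation and evaluate at $\rho p$ for large primes $p$.

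Expand the middle entries in this basis, and absorb each $\rho$ by rescaling $t$. Both expressions for $c$ take the form of a finite sum over $\chi$,
\[
c(m,n)=\sum_\chi\sum_{t>0}t^{k-1}\chi(m/t)\,W_\chi(t,n/t),
\]
with $W_\chi\in\cA\otimes\cS$ in one case and $W_\chi\in\cS\otimes\cA$ in the other. For fixed $n$ this is the expansion of $c(\cdot,n)$ in the basis, so the $W_\chi$ are the same in both cases. Hence
\[
W_\chi\in(\cA\otimes\cS)\cap(\cS\otimes\cA)=\cS\otimes\cS.
\]
So $c$ lies in the span of $[\cS,\cS,\cS]$, which means that $F_0\equiv2L_0[K]$ for some $K\in\cK^{\otimes3}$. Lemma \ref{l-2}(i) and $F_{j+3}=(-1)^kF_j$ give $F_j\equiv\cZ_j[K]$. Then Lemma \ref{l-2}(ii) gives $Da_k[K]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}(i)]
Let $k\in\Z$. The even and odd parts of $\cK$ are infinite-dimensional. So we can choose nonzero $K_0,K_1,K_2$ vanishing at $0$ to order greater than $|k|$, with $K(-x)=(-1)^kK(x)$. Then $a_k[K]=0$, and $\cZ_0[K]=2L_0[K]$ is not split, as its lowest term shows. Existence for $k=3/2$ is part (iii).

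By Proposition \ref{p-cong}, it remains to show that a non-split solution with $k\in\frac12+\Z$ has $k=3/2$. Fix positive $l,n\in\frac1N\Z$ with
\[
G(l,n):=\sum_{0<m\leq Nn}c(m,n)e(ml/n)=Nn^{k-1}c^\vee(l,n)\neq0.
\]
Let $M$ be a sufficiently divisible positive integer and $p\equiv1\pmod M$ a prime. The letters $u,v$ denote positive integers congruent to $1$ modulo $M$ and prime to $p$. For each of the finitely many $m$ in the sum,
\begin{equation}\label{e-Jac}
c(um,pn)=\leg up c(m,n).
\end{equation}
Indeed, by (iii) with $\phi=1$ and rescaling, $\Theta_1(8m\tau,8n\sigma)$ is the first member of a solution of weight $3/2$. Its array is $1$ at $(m,n)$ and $\leg up$ at $(um,pn)$. Apply Proposition \ref{p-cong} to both solutions with a common period. The sign $\epsilon$ is the same for both, which gives \eqref{e-Jac}.

As $u$ runs over the nonzero classes modulo $p$, the numbers $um$ and $pm$ represent $\frac1N\Z$ modulo $Npn$. Write $ml/n=\alpha/\beta$ with positive integers $\alpha,\beta$; we may assume $8\alpha\beta\mid M$. Then
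\[
e(uv\alpha/p\beta)=e(\alpha/\beta)\,e(uv\alpha\bar\beta/p),\qquad \beta\bar\beta\equiv1\pmod p,
\]
and $\leg{\alpha\beta}p=1$. By \eqref{e-Jac} and the value of the quadratic Gauss sum,
\[
G(vl,pn)=\sqrt p\leg vp G(l,n)+\sum_{0<m\leq Nn}c(pm,pn)e(ml/n).
\]
On the other hand, Proposition \ref{p-cong} gives $G(vl,pn)=\pm p^{k-1}G(l,n)$. Subtract these identities for a residue and a non-residue $v$. We obtain $2\sqrt p\in\{0,\pm2p^{k-1}\}$, so $k=3/2$.
\end{proof}

\section{A direct proof of the relation of weight $3/2$}\label{s-7}
For odd $n>0$ and $m\in\Z$, put $J(m,n)=d\leg{m/d^2}{n/d^2}$ if $\gcd(m,n)=d^2$ with $d>0$, and $J(m,n)=0$ if the gcd is not a square. Let $\chi$ be the even primitive character modulo $8$. Put $c_\phi(m,n)=\phi(m,n)\chi(mn)J(m,n)$, understood as zero if $mn$ is even. Then
\[
\Theta_\phi=\sum_{m,n>0}c_\phi(m,n)e((m\tau+n\sigma)/8).
\]

\begin{lemma}\label{l-3} For $m,n>0$ we have $c_\phi(-m,n)=c_{P\phi}(m,n)$ and $c_\phi(n,m)=c_{T\phi}(m,n)$. For $l\in\Z$,
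\[
\sum_{m\bmod8n}c_\phi(m,n)e(lm/8n)=\sqrt{8n}\,c_{\Phi\phi}(l,n).
\]
\end{lemma}

\begin{proof}
The first two formulas are quadratic reciprocity and its first supplement. Let $\varepsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod4$. We claim that
\[
\sum_{m\bmod n}J(m,n)e(lm/n)=\varepsilon_n\sqrt n\,J(l,n).
\]
The function $J$ is multiplicative in $n$, and $J(um,n)=\leg unJ(m,n)$ for $u$ prime to $n$. So the Chinese remainder theorem and reciprocity reduce the claim to $n=p^\nu$. For even and odd $\nu$ respectively, $J(m,p^\nu)$ equals
\[
\sum_{j=0}^\nu(-1)^jp^{\lfloor j/2\rfloor}1_{p^j\mid m}
\qquad\text{or}\qquad
\sum_{j=0}^{(\nu-1)/2}p^j\,1_{p^{2j}\mid m}\leg{m/p^{2j}}p.
\]
In both cases the Fourier transform, divided by $\varepsilon_n\sqrt n$, reverses the order of the terms. This proves the claim.

Now put $m=na+8b$ with $a$ modulo $8$ and $b$ modulo $n$. The sum in the lemma vanishes for even $l$. For odd $l$ it equals
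\[
\sqrt{8n}\,\varepsilon_n\left(\frac{1+i}2\phi(nl,n)+\frac{1-i}2\phi(-nl,n)\right)\chi(ln)J(l,n),
\]
which is the stated value in both cases $n\equiv\pm1\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}(iii)]
List the values of $\phi$ at $(1,1)$, $(3,1)$, $(1,3)$, $(3,3)$ as $(a,b,c,d)$. Then $P\phi=(b,a,-d,-c)$ and $T\phi=(a,c,b,-d)$. So $P^2=T^2=1$ and $(TP)^4=-1$. This representation of a dihedral group is a sum of planes on which
\[
P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Phi=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
T=\pm\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
On each plane $W=(T\Phi)^3$ is the scalar $\pm e(1/8)$. With $T'=\Phi^{-1}T\Phi$, the matrix $T'T$ has trace and determinant $1$. Hence $W$ is central and
\begin{equation}\label{e-alg}
\Phi^2=P,\qquad R=-W\Phi^{-1}T,\qquad R^2=WT\Phi,\qquad(T'T)^3=-1.
\end{equation}

By Lemma \ref{l-3}, the operation $c\mapsto c^\vee$ for $k=3/2$ acts on the arrays of the $\Theta_\phi$ as $\Phi$. So the arrays of $\Theta_\phi$ and $\Theta_\psi$ are linked if $\Phi\phi=-TP\Phi T\psi$, that is, if $\psi=R\phi$.

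We claim that $\Theta_\phi(\tau,\sigma)+\tau^{-3/2}\Theta_{TR\phi}(-1/\tau,\sigma/\tau)$ continues holomorphically across $\tau>0$, $\sigma\in H$. Sum each series first over the frequency of its first argument. This gives
\[
\sum_{n>0}E_n(\tau)e(n\sigma)+\tau^{-3/2}\sum_{l>0}E'_l(-1/\tau)e(l\sigma/\tau),
\]
where $E_n(z)$ is an exponential polynomial divided by $1-e(8nz)$, and likewise for $E'_l$. Take a neighborhood of the given point on which $\im\sigma$ and $\im(\sigma/\tau)$ are bounded below by a positive number. The $L^1$ norms and residues of $E_n$ and $E_l'$ grow at most polynomially there, so both series converge in $L^1$. Their $\bar\partial$-derivatives are absolutely convergent sums of residue measures on the lines $\tau=l/n$. These cancel by \eqref{e-link}, and Weyl's lemma proves the claim.

In the lower half-plane, the continuation of $\sum_{m>0}B(m)e(mz)$ is $-\sum_{m\leq0}B(m)e(mz)$. So on crossing, each $\Theta_\psi(z,w)$ is replaced by $-\Theta_{P\psi}(-z,w)$.

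Let $\Sigma_\phi(x_0,x_1,x_2)=f_0+f_1+f_2$ be the sum attached to $(\phi,R\phi,R^2\phi)$. It continues across the wall $\arg x_0=\arg x_1$, since $f_0+f_1$ does and $f_2$ is holomorphic there. In the variables $(x_1,x_0,x_2)$, the continuation is the sum attached to
\[
(-PTR\phi,\,-TP\phi,\,TR^2\phi)=(T'\phi,\,RT'\phi,\,R^2T'\phi).
\]
In the same way $\Sigma_\phi$ continues across $\arg x_1=\arg x_2$. In the variables $(x_0,x_2,x_1)$, it becomes the sum attached to
\[
(T\phi,\,-PTR^2\phi,\,-TPR\phi)=(T\phi,\,RT\phi,\,R^2T\phi).
\]
Both equalities follow from \eqref{e-alg}. The two continuations are therefore $\Sigma_{T'\phi}(x_1,x_0,x_2)$ and $\Sigma_{T\phi}(x_0,x_2,x_1)$, and the process can be repeated.

Set $x_0=1$ and use $\log x_1,\log x_2$ as coordinates, with imaginary parts $y_1,y_2$. The six orderings of the arguments cut the hexagon $|y_1|,|y_2|,|y_1-y_2|<\pi$ into six triangles. We have continued $\Sigma_\phi$ along all paths in the tube over this hexagon with its center removed. A circuit of the center crosses the two kinds of wall alternately, three times each. It turns $\Sigma_\phi$ into $\Sigma_{(T'T)^3\phi}=-\Sigma_\phi$.

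Thus $\Sigma_\phi^2$ is single-valued. By Bochner's theorem it extends to the tube over the whole hexagon. If it were not identically zero, it would be nonzero at some point of $\R^2$. Its square roots would be single-valued near that point, contradicting the sign change. Hence $\Sigma_\phi=0$.
\end{proof}

\end{document}
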